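\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Weak Instruments, General Heteroskedasticity and the Robust F-Test: Exact Bias and Wald-Test Size of the GMMf Estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Windmeijer (2022) showed that the Stock and Yogo (2005) critical values carry over to the robust first-stage F-statistic and the GMMf estimator under proportionality conditions on the covariance matrices. We determine what happens without these conditions. The weak-instruments bias of GMMf is obtained in closed form for every covariance structure, with no Nagar approximation, together with its worst case and a sharp bound that is free of the design. For the Wald test under heteroskedasticity, one of the two conditions is necessary: when it fails, every Stock--Yogo size critical value is too small. The other is not needed. We prove this at every instrument strength for one-sided tests, and above a threshold for two-sided tests. Some restriction on strength is unavoidable in the two-sided case, because perfect endogeneity is not always least favourable, even under homoskedasticity. For unrestricted designs we give a size-based weak-instruments test and closed-form limits for its critical value, and show that with four or more instruments no critical value can serve all designs at the usual tolerances.
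\end{abstract}

\section{Introduction}

Applied work with a single endogenous variable usually reports a robust first-stage F-statistic, and often compares it with the critical values of Stock and Yogo (2005). These were derived, using the asymptotics of Staiger and Stock (1997), for the two-stage least squares (2SLS) estimator under homoskedasticity. Andrews (2018) found heteroskedastic designs in which 2SLS performs badly although the robust F-statistic is very large. Windmeijer (2022) explained this by observing that the statistic belongs to a different estimator, GMMf, whose weight matrix is built from the first-stage residuals. Let $\Omega_u$, $\Omega_v$ and $\Omega_{uv}$ be the variances and covariance of the structural and first-stage moments. He showed that the Stock--Yogo bias values apply to GMMf if $\Omega_{uv}=\delta\Omega_v$ and $\sigma_{uv}=\delta\sigma_v^2$. He showed that the Wald-size values apply if $\Omega_{uv}=\delta\Omega_v$ and $\Omega_u=\kappa\Omega_v$.

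Subsequent tests for general designs follow Montiel Olea and Pflueger (2013), and replace the bias by its Nagar approximation. Windmeijer (2025) does this for GMMf and other linear GMM estimators, Lewis and Mertens (2025) for several endogenous variables, and Kasenally, Guan and Windmeijer (2026) for two-sample IV. Under homoskedasticity the exact bias is a hypergeometric function, see Skeels and Windmeijer (2018). Less is known about size. Andrews (2018) gives two-step confidence sets with bounded coverage distortion, and Ganics, Inoue and Rossi (2021) give confidence intervals for the bias and size distortion of 2SLS. The Stock--Yogo size tables take perfect endogeneity as the worst case, which to our knowledge rests on numerical evidence. For a single instrument see Lee et al.\ (2022) and Angrist and Koles\'ar (2024).

This paper leaves the covariance matrices unrestricted. Section \ref{sec:model} sets out the model. Section \ref{sec:bias} derives the exact bias of GMMf. The resulting test has a strictly smaller critical value than the Nagar-based test when there are four or more instruments, and it remains valid with two, where the Nagar-based test can fail.

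Section \ref{sec:size} contains the main result on the Wald test. Under heteroskedasticity, $\Omega_{uv}=\delta\Omega_v$ is necessary and sufficient for the perfect-endogeneity calculation to give the worst-case size of the one-sided test. This holds at every instrument strength and whatever the value of $\Omega_u$. For the two-sided test the condition is necessary at every strength and sufficient above a threshold, and we show that sufficiency at every strength is false. Section \ref{sec:test} gives a size-based test for all remaining designs. The derivations are in the Appendix.

\section{Model and Weak Instrument Asymptotics}\label{sec:model}

The model is $y=x\beta+u$, $x=Z\pi+v$, with $n$ observations, $k\ge2$ instruments and any exogenous regressors partialled out. Let $\widehat\Omega_v$ be a robust estimator of the variance of $Z'v$, for example $\sum_i\widehat v_i^2z_iz_i'$. Let $\widehat\Omega_u$ be its counterpart computed from the GMMf residuals. The robust F-statistic, the estimator and its t-ratio at the true $\beta$ are
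\[
F_r=\frac{x'Z\widehat\Omega_v^{-1}Z'x}{k},\quad
\widehat\beta_{gmmf}=\frac{x'Z\widehat\Omega_v^{-1}Z'y}{x'Z\widehat\Omega_v^{-1}Z'x},\quad
t_n=\frac{x'Z\widehat\Omega_v^{-1}Z'u}{(x'Z\widehat\Omega_v^{-1}\widehat\Omega_u\widehat\Omega_v^{-1}Z'x)^{1/2}}.
\]

\begin{assumption}
(i) $\pi=\pi_0/\sqrt n$, $Z'Z/n\to_pQ_{zz}$, $[u\ v]'[u\ v]/n\to_p\Sigma$, and
\[
\frac1{\sqrt n}\begin{pmatrix}Z'u\\Z'v\end{pmatrix}\overset{d}{\to}N\left(0,\begin{pmatrix}\Omega_u&\Omega_{uv}\\\Omega_{uv}'&\Omega_v\end{pmatrix}\right),
\]
where the three limit matrices are positive definite and $\Sigma$ has entries $\sigma_u^2,\sigma_{uv},\sigma_v^2$.

(ii) The corresponding covariance matrices for the reduced-form errors $(u+\beta v,v)$ are estimated consistently, $\widehat\Omega_v/n\to_p\Omega_v$, and, with $b_n=\widehat\beta_{gmmf}-\beta$,
\[
\widehat\Omega_u/n=\Omega_u-b_n(\Omega_{uv}+\Omega_{uv}')+b_n^2\Omega_v+o_p(1).
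\]
\end{assumption}

These are the usual high-level conditions, and they allow for heteroskedasticity, clustering and serial correlation. Define
\[
A=\Omega_v^{-1/2}\Omega_{uv}\Omega_v^{-1/2},\qquad U=\Omega_v^{-1/2}\Omega_u\Omega_v^{-1/2},\qquad V=U-AA'.
\]
Let $\lambda=\Omega_v^{-1/2}Q_{zz}\pi_0$, with length $\mu$ and direction $\eta=\lambda/\mu$. Take $\zeta\sim N(0,I)$ and $\varepsilon\sim N(0,V)$ independent, and put $\xi=\lambda+\zeta$ and $w=A\zeta+\varepsilon$. By the continuous mapping theorem $kF_r\to_d\xi'\xi\sim\chi^2_k(\mu^2)$, and $(b_n,t_n)$ converges in distribution to
\begin{equation}\label{eq:lim}
b=\frac{\xi'w}{\xi'\xi},\qquad t=\frac{\xi'w}{\{\xi'(U-b(A+A')+b^2I)\xi\}^{1/2}}.
\end{equation}
Bias and size refer to these limits throughout.

We call the reduced-form covariance matrices, which can be estimated, the \emph{design}. For a given design, $V$ is fixed and $A=A_0-\beta I$ with $A_0$ fixed. The parameters $\beta$ and $\eta$ cannot be estimated consistently, so worst cases are taken over them, as in Montiel Olea and Pflueger (2013). Write
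\[
\bar a=\tr A/k,\qquad \bar A=A-\bar aI,\qquad H=(\bar A+\bar A')/2 .
\]
Then $\bar a$ ranges over $\mathbb R$ as $\beta$ does, whereas $\bar A$ and $H$ depend on the design only. The condition $\Omega_{uv}=\delta\Omega_v$ for some $\delta$ is $\bar A=0$. Under cross-sectional heteroskedasticity $\Omega_{uv}$ is symmetric, so that $H=\bar A$.

In the grouped-data model the instruments are group indicators. Then $A=\mathrm{diag}(\sigma_{uv,s}/\sigma_{v,s}^2)$ and $U=\mathrm{diag}(\sigma_{u,s}^2/\sigma_{v,s}^2)$. Here $\bar A=0$ says that the regression of $u$ on $v$ has the same slope in every group. It places no restriction on the residual variances of that regression.

\section{Bias of the GMMf Estimator}\label{sec:bias}

Define
\[
g=\frac12\int_0^1(1-s)^{k/2-1}e^{-s\mu^2/2}\,ds,\qquad B=1-\mu^2g,\qquad h=kg-B .
\]
Here $B={}_1F_1(1;k/2;-\mu^2/2)$ is the homoskedastic relative bias behind the Stock--Yogo tables (Skeels and Windmeijer, 2018). The OLS bias is $\sigma_{uv}/\sigma_v^2=\bar a+\Delta$, where $\Delta$ depends on the design only. The benchmark bias of Montiel Olea and Pflueger (2013) is $(\tr U/k)^{1/2}$. Finally, with $\|\cdot\|$ the operator norm, let
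\[
\Lambda=\frac{k\|H\|^2}{\tr(\bar A\bar A')+\tr V}.
\]

\begin{theorem}\label{th:bias}
For every design and every $\mu>0$:
\begin{enumerate}
\item[(a)] $E[b]=B\bar a-h\,\eta'H\eta$, where $B>0$ and $h>0$.
\item[(b)] The bias relative to OLS is bounded over $(\beta,\eta)$ if and only if $\Omega_{uv}+\Omega_{uv}'=2\delta\Omega_v$ and $\sigma_{uv}=\delta\sigma_v^2$ for some $\delta$. It then equals $B$.
\item[(c)] The worst-case bias relative to the benchmark is
\begin{equation}\label{eq:wb}
\sup_{\beta,\eta}\frac{|E[b]|}{(\tr U/k)^{1/2}}=(B^2+\Lambda h^2)^{1/2},
\end{equation}
and this decreases strictly from $1$ to $0$ as $\mu$ increases.
\item[(d)] The supremum of \eqref{eq:wb} over all designs is $(B^2+(k-1)h^2)^{1/2}$. For $k\ge3$ it is less than $Bk/(k-2)$.
\end{enumerate}
\end{theorem}

Part (b) shows that the bias conditions of Windmeijer (2022) are necessary as well as sufficient under heteroskedasticity. Without them, the benchmark has to change. Part (d) gives critical values that hold for all designs and cannot be lowered. It also shows that a Stock--Yogo critical value for relative bias $\tau$ always controls the bias at $\tau k/(k-2)$ times the benchmark.

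The Nagar approximation replaces $B$ by $(k-2)/\mu^2$ and $h$ by $2/\mu^2$. The criterion of Windmeijer (2025), which he obtains by numerical maximization, therefore equals $((k-2)^2+4\Lambda)^{1/2}/\mu^2$. For $k\ge4$ we have $B<(k-2)/\mu^2$ and $h<2/\mu^2$, see Appendix \ref{app:bias}. His test thus controls the true bias, but its critical value is strictly larger than the one based on \eqref{eq:wb}. For $k=2$ and $H=0$ the Nagar criterion is identically zero, whereas \eqref{eq:wb} equals $e^{-\mu^2/2}$.

\section{Wald-Test Size and the Stock--Yogo Critical Values}\label{sec:size}

Fix a nominal level $\alpha\le0.10$ and let $c=\Phi^{-1}(1-\alpha/2)$, so that $c^2>2.7$. For a given design, the worst-case sizes of the two-sided and one-sided tests are
\[
S(\mu)=\sup_{\beta,\eta}P(|t|>c),\qquad S^+(\mu)=\sup_{\beta,\eta}P(t>c).
\]
Under homoskedasticity and perfect positive correlation, $A=I$ and $V=0$, the t-ratio is $t_0=|\xi|\,\xi'\zeta/|\xi'\lambda|$. Put
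\[
R(\mu)=P(|t_0|>c),\qquad R^+(\mu)=P(t_0>c).
\]
The Stock--Yogo size tables are based on $R$.

\begin{theorem}\label{th:size}
Let $k\ge2$.
\begin{enumerate}
\item[(a)] For every design, $S\ge R$ and $S^+\ge R^+$. If $H\ne0$, both inequalities are strict at every $\mu>0$.
\item[(b)] If $\Omega_{uv}=\delta\Omega_v$ then, for any $\Omega_u$ and every $\mu>0$,
\[
S^+(\mu)=R^+(\mu),\qquad S(\mu)\le R^+(\mu)+\alpha/2\le R(\mu)+\alpha/2 .
\]
\item[(c)] For every $M>0$ there is a $\mu_0$, depending only on $\alpha$ and $M$, with the following property. If $\Omega_{uv}=\delta\Omega_v$ then, for any $\Omega_u$, we have $S(\mu)=R(\mu)$ whenever $\mu\ge\max(\mu_0,k/M)$.
\item[(d)] For $k=2$ and $k=3$, the homoskedastic design has $S(4c)>R(4c)$.
\end{enumerate}
\end{theorem}

When $\Omega_{uv}$ is symmetric, parts (a) and (b) give a complete answer for the one-sided test: at any $\mu>0$, $S^+(\mu)=R^+(\mu)$ if and only if $\Omega_{uv}=\delta\Omega_v$. Parts (b) and (c) include the homoskedastic design, where GMMf and 2SLS coincide asymptotically. They therefore prove, in the stated ranges, that perfect endogeneity is the worst case for the 2SLS test.

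Part (d) shows that (c) cannot hold for all $k$ and $\mu$. At perfect positive correlation the lower rejection region is empty for $\mu\le4c$, and at $\mu=4c$ a small amount of noise opens it up. The excess size produced in this way is small, and we do not suggest that it affects the published tables.

For a tolerance $\gamma\in(\alpha,1)$ let
\[
\mu_\gamma=\sup\{\mu:S(\mu)>\gamma\},\qquad\mu_\gamma^{SY}=\sup\{\mu:R(\mu)>\gamma\}.
\]
The Stock--Yogo critical value is the correct one exactly when these are equal.

\begin{corollary}\label{cor}
If $H\ne0$, then $\mu_\gamma>\mu^{SY}_\gamma$ for every $\gamma$. There are a $\gamma_0(\alpha)>\alpha$ and integers $k_0(\alpha,\gamma)$ such that, if $\Omega_{uv}=\delta\Omega_v$, then $\mu_\gamma=\mu_\gamma^{SY}$ for any $\Omega_u$ whenever $\gamma\le\gamma_0$ or $k\ge k_0$.
\end{corollary}

Our proof does not give numerical values for $\mu_0$, $\gamma_0$ or $k_0$. For a particular entry of the two-sided tables, the explicit guarantee is that of Theorem \ref{th:size}(b). For a 5\% test, dropping $\Omega_u=\kappa\Omega_v$ adds at most 2.5 percentage points to the tolerance.

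\section{Testing for Weak Instruments in General Designs}\label{sec:test}

We now put no restriction on $\Omega_{uv}$. The t-ratio does not depend on the scale of $u$, so for given $(\beta,\eta)$ rescale $A$ and $U$ such that $\eta'U\eta=1$. With $a=\eta'A\eta$, $p=A'\eta$, $m=U\eta$ and $q=p'm$, define
\begin{equation}\label{eq:K}
\begin{split}
K={}&a^2c^4+\left(2a\tr A-4aq-5a^2+2p'p+2\eta'A^2\eta-1\right)c^2\\
&+(\tr A-2q)^2+4q^2+\tr(A^2)-4p'Am-2p'Up,
\end{split}
\end{equation}
and let $K^*=\sup_{\beta,\eta}K$. If $\bar A=0$, then $K=a^2(K_0+c^2)-c^2$ with $a^2\le1$ and
\[
K_0=c^4+2(k-3)c^2+(k-1)(k-2)>0 .
\]
Letting $|\beta|\to\infty$ shows that $K^*\ge K_0$ in every design. Further, let
\[
\Gamma=\sup_\beta\frac{|\bar a|}{\lambda_{\min}(U)^{1/2}}\ge1,\qquad\Xi=\sup_\beta\frac{\tr U}{\lambda_{\min}(U)}\ge k .
\]
Both are finite, because $U$ is positive definite for each $\beta$ and $U/\beta^2\to I$. Under homoskedasticity $\Gamma=1$ and $\Xi=k$.

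\begin{theorem}\label{th:gen}
\begin{enumerate}
\item[(a)] For every $\mu>0$ there is a grouped-data design with $S(\mu)>P(\chi^2_{k-1}>c^2)$.
\item[(b)] For every design, uniformly in $(\beta,\eta)$ as $\mu\to\infty$,
\[
P(|t|>c)=\alpha+c\phi(c)K/\mu^2+o(\mu^{-2}).
\]
Hence $\mu_\gamma$ is finite, and $\mu_\gamma^2\sim c\phi(c)K^*/(\gamma-\alpha)$ as $\gamma\downarrow\alpha$. The same holds for $R$ and $\mu_\gamma^{SY}$, with $K_0$ in place of $K$ and $K^*$.
\item[(c)] Let $\Psi(x)=\Phi(x-c)+\Phi(-x-c)$ for $x\ge0$, and fix $\gamma$. Along any sequence of designs with $k\to\infty$ and $\Xi=o(k^2)$,
\[
\mu_\gamma^{SY}\sim k/\Psi^{-1}(\gamma),\qquad\mu_\gamma\sim\Gamma\mu_\gamma^{SY}.
\]
\end{enumerate}
\end{theorem}

For a 5\% test the bound in (a) is $0.146$ when $k=3$ and $0.279$ when $k=4$, and it tends to one with $k$. For $k\ge4$, no value of the robust F-statistic can therefore, on its own, guarantee any of the Stock--Yogo tolerances of 10\% to 25\%. This contrasts with Theorem \ref{th:bias}(d). In the design used in the proof, the informative group has a very small ratio $\sigma_{u,s}^2/\sigma_{v,s}^2$. A size-based critical value must depend on the design, and (b) and (c) say how. The Stock--Yogo threshold for $\mu^2$ is multiplied by $K^*/K_0$ at small tolerances and by $\Gamma^2$ with many instruments.

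The test is constructed as in Stock and Yogo (2005) and Montiel Olea and Pflueger (2013). Choose a criterion, either the bias \eqref{eq:wb} or the size $S(\mu)$, and a tolerance. The null of weak instruments is that the criterion exceeds the tolerance at the true $\mu$. Let $\mu_*$ be the supremum of such $\mu$, and let $\widehat\mu_*$ be its value at the estimated design. Reject at level $\alpha_1$ if
\begin{equation}\label{eq:test}
kF_r>\text{the $(1-\alpha_1)$ quantile of }\chi_k^2(\widehat\mu_*^2).
\end{equation}

\begin{corollary}
For every design, and at every point of the null, the limit superior of the rejection probability of \eqref{eq:test} is at most $\alpha_1$. No critical value below the quantile of $\chi^2_k(\mu_*^2)$ has this property.
\end{corollary}

\begin{proof}
Both criteria are suprema of functions that are continuous in the design. For the size this holds because $P(|t|=c)=0$. Under the null, the estimated criterion at the true $\mu$ therefore exceeds the tolerance with probability tending to one, and then $\widehat\mu_*\ge\mu$. The quantile is continuous and increasing in the noncentrality parameter, which gives the first claim. The second follows because the null contains values arbitrarily close to $\mu_*$.
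\end{proof}

For the bias, $\widehat\mu_*$ is the root of one monotone equation. For the size it requires maximizing a Gaussian probability, defined by \eqref{eq:lim}, over $(\beta,\eta)$. Theorem \ref{th:gen}(b) provides an approximation that involves no integration. As an illustration, take the homoskedastic case with $\alpha=\alpha_1=0.05$ and $\gamma=0.10$. The approximation then gives critical values for $F_r$ of about 21, 39 and 85 for $k=3$, $10$ and $30$. The Stock--Yogo values are 22.30, 38.54 and 86.17.

\section{Conclusions}

The robust F-statistic controls the bias of the GMMf estimator, relative to the usual benchmark, in every design, and the sharp bound has a closed form. It controls the size of the Wald test only in combination with information on the design, which can be estimated. Under heteroskedasticity, the Stock--Yogo size values depend on the proportionality of $\Omega_{uv}$ and $\Omega_v$. The further condition on $\Omega_u$ can be dropped entirely for one-sided tests, and for two-sided tests at small tolerances or with many instruments.

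Two questions remain open. We have not determined whether Theorem \ref{th:size}(c) holds for all $\mu$ when $k\ge4$. Theorem \ref{th:size} also does not classify designs in which $\bar A$ is nonzero and antisymmetric, although the test of Section \ref{sec:test} covers them.

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Throughout, $r=|\xi|$, $\theta=\xi/r$, $\ell=\theta'\lambda$ and $\nu=k-1$. The letter $C$ denotes positive constants that may change from line to line. Other auxiliary symbols are local to each subsection.

\subsection{The Bias}\label{app:bias}

Put $x=\mu^2/2$ and let primes on $g,B,h$ denote derivatives in $x$. We have $r^{-2}=\int_0^\infty e^{-\tau r^2}d\tau$ and
\[
E[\xi e^{-\tau r^2}]=\lambda(1+2\tau)^{-k/2-1}e^{-\tau\mu^2/(1+2\tau)}.
\]
The substitution $s=2\tau/(1+2\tau)$ gives $E[\xi/r^2]=g\lambda$, the expectation being finite as $k\ge2$. Differentiating the normal density with respect to $\lambda$ gives
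\[
E[\zeta\xi'/r^2]=gI+2xg'\eta\eta'.
\]
The trace of the left side is $1-\lambda'E[\xi/r^2]=B$. Hence $h=-2xg'>0$ and $E[b]=g\tr A-h\,\eta'A\eta$, which is the formula in (a).

Integration by parts shows that $B=e^{-x}$ for $k=2$, and that $B=(k/2-1)\int_0^1(1-s)^{k/2-2}e^{-xs}ds$ for $k\ge3$. So $B$ is positive and decreases strictly from 1 to 0. As $B'=h-2g$, we get $h<2g<2/\mu^2$. For $k\ge4$ the integral also gives $B<(k-2)/\mu^2$.

For (b), write $E[b]=B(\bar a+\Delta)-(B\Delta+h\,\eta'H\eta)$. The ratio to $\bar a+\Delta$ is bounded if and only if the last bracket vanishes for all $\eta$. Since $\tr H=0$, this means $H=0$ and $\Delta=0$.

Next, $\tr U/k=\bar a^2+(\tr(\bar A\bar A')+\tr V)/k$. Maximizing over $\bar a$ by the Cauchy--Schwarz inequality, and then over $\eta$, gives \eqref{eq:wb}. A traceless symmetric matrix satisfies $k\|H\|^2\le(k-1)\tr(H^2)$, so $\Lambda\le k-1$. This bound is approached by taking $\bar A=\mathrm{diag}(k-1,-1,\dots,-1)$ and $V\to0$. For $k\ge3$, $h<2g$ gives $h/B<2/(k-2)$, and (d) follows from $(k-2)^2+4(k-1)=k^2$.

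It remains to prove monotonicity. As $B^2+\Lambda h^2$ is a convex combination of $B^2$ and $B^2+(k-1)h^2$, it suffices to treat the latter. Let $j=h/(2g)=-xg'/g\in(0,1)$. Differentiating $kg+2xg'=1-2xg$ gives $xg''+(k/2+1+x)g'+g=0$. By Cauchy--Schwarz $gg''\ge(g')^2$, so
\[
x(1-j)\le(k/2+1)j-j^2\le k/2\le k-1 .
\]
Using $B=(k-2j)g$, $B'=-2(1-j)g$ and $h'=kg'-B'$, we find
\[
BB'+(k-1)hh'=\frac{2kg^2}{x}\left\{x(1-j)(2j-1)-(k-1)j^2\right\}.
\]
This is negative, because $2j-1<j^2$. \qed

\subsection{Proof of Theorem \ref{th:gen}}\label{app:gen}

\emph{Part (a).} Take $\eta=(1,0,\dots,0)'$, $A=I-\eta\eta'$ and $V=\sigma^2I$, and let $\sigma\to0$. Then $\xi'w\to Q=\zeta_2^2+\dots+\zeta_k^2$. The squared denominator of $t$ tends to $b^2\xi_1^2+(1-b)^2Q$ with $b=Q/r^2$, which equals $Q\xi_1^2/r^2$. Hence $t^2\to Q(1+Q/\xi_1^2)>Q$, and Fatou's lemma gives the claim.

\emph{Part (b).} We use the standard expansion method, see Rothenberg (1984). Normalize $\eta'U\eta=1$. As $\Xi<\infty$ and $AA'\le U$, the matrices $A$ and $U$ are bounded uniformly in $(\beta,\eta)$. Let $\epsilon=1/\mu$, $N=\eta'w\sim N(0,1)$ and $G=\zeta'w$.

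Restrict the underlying standard normal variables to be at most $\log\mu$ in absolute value, which discards probability $o(\epsilon^3)$. Up to uniform errors $o(\epsilon^2)$, the numerator of $t$ is $\mu(N+\epsilon G)$ and its squared denominator is $\mu^2(1+2\epsilon Y_1+\epsilon^2Y_2)$, where
\[
Y_1=m'\zeta-aN,\qquad Y_2=\zeta'U\zeta-2aG+4aN\eta'\zeta-2N\eta'(A+A')\zeta+N^2 .
\]
Thus $t=N+\epsilon T_1+\epsilon^2T_2+O(\epsilon^3\log^C\mu)$, with
\[
T_1=G-NY_1,\qquad T_2=-T_1Y_1+\tfrac12N(Y_1^2-Y_2).
\]

Write $\zeta=pN+\tilde\zeta$ and $w=mN+\tilde w$, with $(\tilde\zeta,\tilde w)$ independent of $N$. For fixed $(\tilde\zeta,\tilde w)$, the polynomial $N+\epsilon T_1+\epsilon^2T_2$ has slope close to one on the restricted range of $N$. It crosses $c$ at
\[
N=c-\epsilon T_1+\epsilon^2(T_1\partial_NT_1-T_2)+O(\epsilon^3\log^C\mu),
\]
with the right side evaluated at $N=c$. Expand the normal tail at this point and do the same at $-c$. As $T_1$ is even and $T_2$ is odd in $(\zeta,w)$, the terms in $\epsilon$ cancel. We obtain the stated expansion with
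\begin{equation}\label{eq:Kdef}
K=\frac2cE[T_2|N]+E[T_1^2|N]-\frac1c\,\partial_NE[T_1^2|N]\quad\text{at }N=c .
\end{equation}

Now $\mathrm{Var}(\tilde\zeta)=I-pp'$, $\mathrm{Var}(\tilde w)=U-mm'$ and $\mathrm{Cov}(\tilde w,\tilde\zeta)=A-mp'$. Also $T_1=aN^2+Np'\tilde w+\tilde\zeta'\tilde w$ and $Y_1=(q-a)N+m'\tilde\zeta$. With $j=\tr A-q$, $v_1=p'Up-q^2$ and $v_2=p'Am-q^2$, the formulae for Gaussian moments give
\begin{align*}
E[T_1^2|N]&=(aN^2+j)^2+v_1N^2+\tr(A^2)+\tr U-m'm-q^2-v_1-2v_2,\\
2E[T_2|N]/N&=(2p'p+2\eta'A^2\eta-a^2-2aq-v_1-1)N^2\\
&\qquad+4aj-2qj-2v_2+v_1+m'm-\tr U .
\end{align*}
Substitution in \eqref{eq:Kdef} yields \eqref{eq:K}. The argument applies equally when $V=0$ or $k=1$. The statements on $\mu_\gamma$ follow from $0<K^*<\infty$.

\emph{Part (c).} Fix $M>\Psi^{-1}(\gamma)$ and take any sequence of $(\beta,\eta,\mu)$ with $\mu\ge k\Gamma/M$. With $\eta'U\eta=1$ we have $|\tr A|/\mu\le M$ and $\max(k,\tr U)\le\Xi=o(\mu^2)$. The variable $G$ has mean $\tr A$ and variance $\tr(A^2)+\tr U\le2\Xi$. By the triangle inequality, $(\xi'U\xi)^{1/2}$ and $r$ both equal $\mu+O_p(\Xi^{1/2})$. Hence
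\[
s=\xi'w/(\xi'U\xi)^{1/2}=N+\tr A/\mu+o_p(1).
\]
Since $|\theta'A\theta|\le(\theta'U\theta)^{1/2}$, the ratio $|s/t|$ differs from one by at most $|s|/r=o_p(1)$. Therefore $S(\mu)=\Psi(k\Gamma/\mu)+o(1)$ uniformly in $\mu\ge k\Gamma/M$. The same holds for $R$ with $\Gamma=1$. As $\Psi$ is continuous and strictly increasing, (c) follows. \qed

\subsection{Proof of Theorem \ref{th:size}(a) and (d)}\label{app:nec}

Here $k$ and $\mu$ are fixed. When $\theta'A\theta>0$, \eqref{eq:lim} can be written as
\begin{equation}\label{eq:tL}
t=\frac{r(r-L)}{(L^2+\sigma^2r^2)^{1/2}},\qquad L=\frac{\theta'(A\lambda-\varepsilon)}{\theta'A\theta},\qquad\sigma^2=\frac{\theta'U\theta}{(\theta'A\theta)^2}-1 .
\end{equation}
The t-ratio $t_0$ has $L=\ell$ and $\sigma=0$. The density of $(r,\ell)$ is proportional to
\[
f(r,\ell)(\mu^2-\ell^2)^{(k-3)/2},\qquad f(r,\ell)=r^{k-1}e^{-r^2/2+r\ell}.
\]
The direction of the part of $\theta$ orthogonal to $\lambda$ is uniform and independent of $(r,\ell)$. If $\sigma=0$, then $t>c$ if and only if $r>r_3(L)$, and $t<-c$ if and only if $L>4c$ and $r_1(L)<r<r_2(L)$. Here
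\begin{gather*}
r_3=(L+D_+)/2,\qquad r_1=(L-D_-)/2,\qquad r_2=(L+D_-)/2,\\
D_+=(L^2+4c|L|)^{1/2},\qquad D_-=(L^2-4cL)^{1/2}.
\end{gather*}
Let $J(L,\ell)=\int_{r_3(L)}^\infty f(r,\ell)\,dr$. We use three facts, each uniform in $|\ell|\le\mu$.
\begin{enumerate}
\item[(i)] $J$ is Lipschitz in $L$, because $|r_3'|\le(r_3+c)/r_3$ and $k\ge2$. Also $|J_{LL}|\le C/|L|$ for bounded $L\ne0$, because on each side of zero $J$ is a smooth function of $|L|^{1/2}$ with no linear term.
\item[(ii)] The integral of $f$ over $\{r:t>c\}$ is $J(L,\ell)+O(\sigma^2)$. Indeed, the set lost through $\sigma>0$ consists of the $r>r_3$ with $0<(r-L)^2-c^2L^2/r^2\le c^2\sigma^2$. On $r>r_3$ the middle expression has derivative at least $2(r-L)\ge2cr/(r+c)$, and $f(r,\ell)(r+c)/r$ is bounded.
\item[(iii)] The set $\{r:t<-c\}$ contains the interval $(r_1,r_2)$ computed with $\tilde c=c(1+\sigma^2)^{1/2}$ in place of $c$. This holds because $r<L$ on that interval.
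\end{enumerate}

\emph{Part (a).} Let $\varsigma=1/\bar a\downarrow0$ and rescale $w$ by $\varsigma$, so that $A$ becomes $I+\varsigma\bar A$ and $\varepsilon$ becomes $\varsigma\varepsilon$. Then $\sigma^2=O(\varsigma^2)$ and
\[
L=\ell+\varsigma L_1+O(\varsigma^2(1+|\varepsilon|)),\qquad L_1=\theta'\bar A\lambda-\ell\,\theta'\bar A\theta-\theta'\varepsilon .
\]
So $t\to t_0$ almost surely, which gives the weak inequalities. If $H\ne0$, choose $\eta$ with $\eta'H\eta<0$, which is possible as $\tr H=0$. Averaging over the orthogonal direction and $\varepsilon$ gives
\[
E[L_1|r,\ell]=\frac{k}{k-1}\,\eta'H\eta\;\ell\,(1-\ell^2/\mu^2).
\]
By (i), (ii) and dominated convergence, for a constant $C_1>0$,
\[
P(t>c)=R^++\varsigma C_1\int_{-\mu}^\mu G_+(\ell)(\mu^2-\ell^2)^{\nu/2}d\ell+o(\varsigma),\qquad G_+=\ell r_3'f(r_3,\ell),
\]
where the roots are now evaluated at $\ell$. Since $r_3'$ has the sign of $\ell$, we have $G_+>0$ for $\ell\neq0$. This proves $S^+>R^+$. It also proves $S>R$ for $\mu\le4c$, where $R=R^+$.

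For $\mu>4c$ we apply (iii). The inequality $|x_+^{1/2}-y_+^{1/2}|\le|x-y|/|y|^{1/2}$ bounds the difference quotient of the lower-tail integral by $C(1+|\varepsilon|^2)|\ell(\ell-4c)|^{-1/2}$. This is integrable against the density of $\ell$. Hence
\[
P(t<-c)\ge R-R^+-\varsigma C_1\int_0^\mu G_-(\ell)(\mu^2-\ell^2)^{\nu/2}d\ell+o(\varsigma),
\]
where $G_-=\ell\{r_2'f(r_2,\ell)-r_1'f(r_1,\ell)\}$ for $\ell>4c$ and $G_-=0$ otherwise. The weight $(\mu^2-\ell^2)^{\nu/2}$ is decreasing, so it suffices to prove that
\begin{equation}\label{eq:partial}
\int_0^y(G_+-G_-)\,d\ell>0\quad\text{for all }y>0 .
\end{equation}

For $\ell>0$ put $d=r_3-\ell\in(0,c)$. Differentiating the equations for the roots gives
\[
G_+=\frac{r_3^{k+1}e^{(\ell^2-d^2)/2}}{D_+},\qquad
G_-=\frac{r_2^{k+1}e^{(\ell^2-r_1^2)/2}+r_1^{k+1}e^{(\ell^2-r_2^2)/2}}{D_-}\quad(\ell>4c).
\]
We have $c<r_1<r_2<r_3$, $r_1^3+r_2^3=\ell^2(\ell-3c)$ and $r_3^3\ge\ell^2D_+$. Therefore
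\begin{equation}\label{eq:ratio}
\frac{G_-}{G_+}\le e^{-(r_1^2-d^2)/2}\frac{\ell-3c}{\{\ell(\ell-4c)\}^{1/2}},
\end{equation}
which is less than one for $\ell\ge4.5c$.

On $[3c,4.5c]$ we have $r_3\ge3c$, and $r_2\le3c$ where it is defined. There $G_+-G_-$ is thus at least $(3c)^{k-2}$ times its value for $k=2$, and we may take $k=2$. On $(4c,4.5c]$ we have $r_1\ge1.5c$ and $d\le0.85c$. So \eqref{eq:ratio} is at most $\{\omega/(\ell-4c)\}^{1/2}$, where $\omega=(c/2)e^{-3c^2/2}$. It follows that $G_->G_+$ only on $(4c,4c+\omega)$, and that
\[
\int(G_--G_+)_+\,d\ell\le\omega\max_{[4c,4c+\omega]}G_+ .
\]
On $[3c,4.5c]$, the derivative $(\log G_+)'=\ell+3r_3'/r_3-dd'-D_+'/D_+$ is at most $6c$ in absolute value. Moreover $3\omega\cdot6c=9c^2e^{-3c^2/2}<\log2$ for $c^2>2.7$. So $G_+$ varies by a factor of less than two on $[4c-2\omega,4c+\omega]$. Its integral over $[4c-2\omega,4c]$ therefore exceeds the last bound, and this proves \eqref{eq:partial}.

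\emph{Part (d).} Let $\mu=4c$, so that $R=R^+$. After rescaling, the homoskedastic design has $A=I$ and $V=\sigma^2I$, with $\sigma\to0$ as $\beta\to-\infty$. Then $L=\ell+\sigma e$, with $e\sim N(0,1)$ independent of $\xi$. By (i),
\[
|J(\ell+x,\ell)+J(\ell-x,\ell)-2J(\ell,\ell)|\le C\min(|x|,x^2/|\ell|).
\]
With (ii), this gives $P(t>c)=R+O(\sigma^2\log(1/\sigma))$.

The event $\{\ell>4c-\sigma,\ 2<e<3\}$ has probability at least $\sigma^{(k-1)/2}/C$. On it $4c+\sigma<L<4c+3\sigma$. By (iii), $t<-c$ then holds on an interval of $r$ near $2c$ of length at least $\sigma^{1/2}/C$. Hence $P(t<-c)\ge\sigma^{k/2}/C$, which dominates $\sigma^2\log(1/\sigma)$ when $k\le3$. \qed

\subsection{Proof of Theorem \ref{th:size}(b)}\label{app:one}

Let $A=\delta I$, $\rho=\delta/(\theta'U\theta)^{1/2}$ and $s=\theta'w/(\theta'U\theta)^{1/2}$. Then
\begin{equation}\label{eq:trho}
t=s\,(1-2\rho s/r+s^2/r^2)^{-1/2},\qquad s\,|\,\xi\sim N(\rho(r-\ell),1-\rho^2).
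\end{equation}
Given $\theta$, this is the homoskedastic problem, with a correlation $\rho$ that depends on $\theta$. The density of $(r,\theta)$ is proportional to $r^\nu\phi(r-\ell)e^{\ell^2/2}$. Hence
\[
P(t>c)=C\int e^{\ell^2/2}\,\Pi(\ell,\rho(\theta))\,d\theta,\qquad\Pi(\ell,\rho)=E\left[r^\nu1\{r>0,\ t>c\}\right],
\]
where in $\Pi$ the pair $(r-\ell,s)$ is standard bivariate normal with correlation $\rho$. Setting $\rho=1$ gives $R^+$. Replacing $\theta$ by $-\theta$ changes the sign of $\ell$ and leaves $\rho$ unchanged. In view of part (a), $S^+=R^+$ will follow from
\begin{equation}\label{eq:pair}
\Pi(\ell,\rho)+\Pi(-\ell,\rho)\le\Pi(\ell,1)+\Pi(-\ell,1),\qquad\ell\ne0,\ |\rho|<1 .
\end{equation}

Suppose first that $\rho\le0$. Then $t>c$ implies $r>c$ and $s>c$. If $\ell<0$, then $r_3(\ell)<c$, so $\Pi(\ell,\rho)\le\Pi(\ell,1)$. If $\ell>0$, then $r_3(\ell)<\ell+c$, so $\{s>c\}$ has smaller probability than $\{r>r_3(\ell)\}$. Among events of at most that probability, the latter maximizes the integral of $r_+^\nu$. Again $\Pi(\ell,\rho)\le\Pi(\ell,1)$.

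For $0<\rho<1$ we differentiate in $\rho$, as in the Gaussian comparison method of Plackett (1954). Write $r=T+\rho s$, where $T\sim N(\ell,1-\rho^2)$ is independent of $s$. On $r,s>0$ put
\begin{gather*}
X=1/r,\quad Y=1/s,\quad P=X-\rho Y,\quad Q=Y-\rho X=TXY,\\
\Theta=t^{-2}=XP+YQ=Q^2+(1-\rho^2)X^2,\\
D=\rho PX^2+QY^2=\rho X\Theta+YQ^2>0 .
\end{gather*}
At fixed $T$, $\partial\Theta/\partial s=-2D$, and $\Theta$ decreases from $\infty$ to $0$. So $\{r>0,t>c\}$ is a half-line $s>s(T,\rho)$, whose endpoint solves $\Theta=c^{-2}$. From now on all quantities are evaluated at this endpoint.

Implicit differentiation, with $P^2+2\rho PQ+Q^2=(1-\rho^2)\Theta$, gives
\begin{gather*}
s_T=-\frac{PX^2}{D},\qquad r_T=1+\rho s_T=\frac{QY^2}{D},\qquad s_\rho=-\frac{X(XP+Y^2)}{YD},\\
s_{TT}=\frac{\Theta X^3Y^3\{(1-\rho^2)XY+2PQ\}}{D^3}.
\end{gather*}
For $\rho$ in a compact subset of $(0,1)$, $X$ and $Y$ are bounded, $r=O(1+|T|)$ and $D\ge\rho/(c^2r)$. These derivatives therefore grow at most polynomially in $T$, which justifies differentiating under the expectation.

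We have $\Pi=E[\Upsilon(T,\rho)]$ with $\Upsilon=\int_{s}^\infty(T+\rho x)^\nu\phi(x)\,dx$. By the heat equation, $\Pi_\rho=E[\mathcal F(T)]$ with $\mathcal F=\Upsilon_\rho-\rho\Upsilon_{TT}$. After one integration by parts in $\Upsilon_\rho$ the integral terms cancel, leaving
\begin{equation}\label{eq:flux}
\mathcal F=r^{\nu-1}\phi(s)\left\{\nu r_T^2-r(s_\rho+\rho ss_T^2)+\rho rs_{TT}\right\}.
\end{equation}
For $T\ne0$ introduce
\[
y=\frac QY=\frac Tr<1,\qquad p=\frac{Q^2}\Theta=\frac{T^2}{T^2+(1-\rho^2)s^2},\qquad m=1+p-y>p .
\]
Then $\rho X=Y(1-y)$ and $D=\Theta Ym$. We shall use the identities
\begin{gather*}
(XP+Y^2)D-\rho P^2X^3=Y^3\Theta,\\
XY\{(1-\rho^2)XY+2PQ\}=\Theta Y^2(1+2y-3p),
\end{gather*}
the second of which follows from $P=(1-\rho^2)X-\rho Q$. They give
\[
r_T^2=\frac{p^2}{y^2m^2},\qquad-r(s_\rho+\rho ss_T^2)=\frac{c^2}{m^2},\qquad\rho rs_{TT}=\frac{p(1-y)(1+2y-3p)}{y^2m^3}.
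\]
As $\nu\ge1$, the braces in \eqref{eq:flux} are at least
\[
\frac{c^2}{m^2}+\frac{p\{(1-p)^2+y(1+2p)-2y^2\}}{y^2m^3}\ \ge\ \frac{p(1+2p)}{ym^3}\ \ge\ \frac{\psi(p)}{y},
\]
where $\psi(p)=p(1+2p)/(1+p)^3$. The first inequality uses $c^2\ge2$ and $m>p$. The second holds because $m<1+p$ if $y>0$ and $m>1+p$ if $y<0$. Thus
\[
\mathcal F(T)\ge r^\nu\phi(s)\psi(p)/T .
\]

Now let $T>0$. At given $s>0$, $t=s(T+\rho s)/\{T^2+(1-\rho^2)s^2\}^{1/2}$ is larger at $T$ than at $-T$. Hence $0<s(T,\rho)<s(-T,\rho)$. It follows that $\phi(s)$, $p$ and $r=c\,(T^2/s^2+1-\rho^2)^{1/2}$ are all larger at $T$ than at $-T$. The function $\psi$ is increasing on $[0,1]$, so $\mathcal F(T)+\mathcal F(-T)>0$. The left side of \eqref{eq:pair} has derivative $E[\mathcal F(T)+\mathcal F(-T)]$ in $\rho$ and is continuous at $\rho=1$. This proves \eqref{eq:pair}.

For the two-sided bound we may take $\delta\ge0$, by changing the sign of $w$. Then $t<-c$ implies $s<-c$. In the bivariate normal model, $P(s<-c\,|\,r)$ is nonincreasing in $r$ and the weight $r_+^\nu$ is nondecreasing, so their covariance is not positive. Hence $P(s<-c\,|\,\theta)\le\alpha/2$. \qed

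\subsection{Proof of Theorem \ref{th:size}(c) and Corollary \ref{cor}}\label{app:two}

Constants now depend on $\alpha$ and $M$ only. Let $\chi$ be a smooth even function with values in $[0,1]$, equal to one on $[-\frac14,\frac14]$ and zero outside $(-\frac12,\frac12)$. Let $(d,s)$ be standard bivariate normal with correlation $\rho$. With $t$ as in \eqref{eq:trho} and $1/r=\epsilon/(1+\epsilon d)$, define
\[
F(\rho,\epsilon,\kappa)=E\left[\chi(\epsilon d)(1+\epsilon d)^{\kappa/\epsilon}\,1\{|t|>c\}\right].
\]

\begin{lemma}\label{lem}
There is an $\epsilon_0>0$ such that $F(1,\epsilon,\kappa)-F(\rho,\epsilon,\kappa)\ge(1-\rho^2)\epsilon^2/C$ whenever $|\rho|\le1$, $0<\epsilon\le\epsilon_0$ and $\epsilon\le\kappa\le2M$.
\end{lemma}

\begin{proof}
For small $X=1/r$, $|t|>c$ means that $s$ lies outside the roots $s_\pm=\pm c-\rho c^2X+O(X^2)$ of $(1-c^2X^2)s^2+2\rho c^2Xs-c^2$. Put $\rho=\cos\omega$ and $d=s\cos\omega+e\sin\omega$, with $e\sim N(0,1)$ independent of $s$. Modify $1/(1+\epsilon d)$ off the support of $\chi$ so that it becomes a bounded smooth function of $\epsilon d$ with bounded derivatives. Then $\partial s_\pm/\partial d=O(\epsilon^2)$.

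For small $|\epsilon|$ and fixed $e$, the rejection set is thus a pair of half-lines in $s$. Their endpoints are smooth in $(\omega,\epsilon)$, with derivatives of polynomial growth in $e$. The weight extends smoothly to $\epsilon=0$, and its derivatives are bounded by $e^{2|\kappa d|}$ times polynomials. So $F$ is smooth in $(\omega,\epsilon,\kappa)$.

$F$ is invariant under $\omega\mapsto-\omega$ and $\omega\mapsto\pi-\omega$. Hence $F_\omega$ vanishes at the zeros of $\sin2\omega$, and $G=\partial F/\partial(\rho^2)=-F_\omega/\sin2\omega$ is smooth too. $F$ is also even in $(\epsilon,\kappa)$ jointly. Extending $\Psi$ as an even function, we have $F(\rho,0,\kappa)=e^{\kappa^2/2}\Psi(\rho\kappa)$. The quadratic Taylor coefficients of $F$ in $(\epsilon,\kappa)$ are as follows.
\begin{itemize}
\item That of $\kappa^2$ is $\alpha/2+\rho^2c\phi(c)$.
\item That of $\kappa\epsilon$ is $-\frac12E[d^21\{|s|>c\}]=-\alpha/2-\rho^2c\phi(c)$ from the weight, plus $2\rho^2c^3\phi(c)$ from the endpoints.
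\item That of $\epsilon^2$ is $c\phi(c)\{\rho^2(c^4-3c^2)-c^2\}$, by \eqref{eq:K} with $k=1$.
\end{itemize}
Therefore, uniformly in $\rho$,
\[
G=c\phi(c)\left\{\kappa^2+(2c^2-1)\kappa\epsilon+(c^4-3c^2)\epsilon^2\right\}+O(|\kappa|^3+|\epsilon|^3).
\]
For $0<\epsilon\le\kappa$ the braces are at least $\kappa^2$. So $G\ge\epsilon^2/C$ when $\kappa$ is below some $\kappa_0>0$. For $\kappa\in[\kappa_0,2M]$, $G$ is positive at $\epsilon=0$, because $\Psi'(x)/x>0$ for all $x$, including the limit at $x=0$. By compactness it is bounded away from zero for small $\epsilon$. Integrating over $\rho^2$ proves the lemma.
\end{proof}

We now show that $P(|t|>c)\le R(\mu)$ when $A=\delta I$, $k\le M\mu$ and $\mu$ is large. By continuity and rescaling we may take $\delta=1$. Put $x=\ell/\mu=\cos\varphi$ and $v=\min(1,\|V\|)$. Split the sample space with the weights
\[
\psi_0=\chi(1-x)\,\chi\Big(\frac{r-\ell}{\ell}\Big),\qquad\psi_1=1-\chi(1-x)-\chi(1+x),\qquad\psi_2=1-\psi_0-\psi_1 .
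\]
They are nonnegative, $\psi_1$ is supported on $|x|\le\frac34$, and $\psi_2$ is supported on $|x|\ge\frac12$. Moreover $\psi_0=1$ on $\{|\zeta|\le\mu/10\}$. As $k\le M\mu$, the complement of this event has probability at most $e^{-\mu^2/C}$. Let $\mathcal D=1\{|t|>c\}-1\{|t_0|>c\}$.

\emph{The main part.} Condition on $\theta$, and apply Lemma \ref{lem} with $\epsilon=1/\ell$ and $\kappa=\nu/\ell\le2M$. The normalizing constant of the conditional law is $E(1+\epsilon d)_+^\nu\le e^{2M^2}$. Hence
\[
E[\psi_0\mathcal D]\le-E[\chi(1-x)(1-\rho^2)]/(C\mu^2).
\]
With $e_V$ a leading unit eigenvector of $V$,
\[
1-\rho^2=\frac{\theta'V\theta}{1+\theta'V\theta}\ge\tfrac12\min\{1,\|V\|(e_V'\xi)^2/r^2\}.
\]
With probability at least $\frac12$, both $|e_V'\xi|\ge\frac12$ and $|\zeta|\le\mu/10$ hold. Thus
\begin{equation}\label{eq:gain}
E[\psi_0\mathcal D]\le-v/(C\mu^4).
\end{equation}

\emph{The remainder.} By \eqref{eq:tL}, $|t|>c$ implies $r|r-L|>c|L|$. Write $\theta=\eta\cos\varphi+\vartheta\sin\varphi$, where $\vartheta$ is a unit vector orthogonal to $\eta$. Then
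\[
L=(\mu-e_1)\cos\varphi-e_2\sin\varphi,\qquad e=(e_1,e_2)=(\eta'\varepsilon,\vartheta'\varepsilon).
\]
The vector $e$ is symmetric and independent of $(r,\varphi)$, and $E|e|^2\le2\|V\|$. Let $\tilde f\propto r^{k-1}\sin^{k-2}\varphi\;e^{-r^2/2+r\mu\cos\varphi}$ be the density of $(r,\varphi)$. For $j=1,2$ we have $E[\psi_j\mathcal D]\le E[q_j(e)-q_j(0)]$, where
\[
q_j(e)=\iint\psi_j\tilde f\;1\{r|r-L|>c|L|\}\,dr\,d\varphi\le e^{-\mu^2/C}.
\]
We bound the second derivatives of $q_j$ on $|e|\le1$.

For $q_1$, fix $r$ and change variable from $\varphi$ to $L$. This is possible because $|\partial L/\partial\varphi|\ge\mu/2$ on the support of $\psi_1$. The indicator no longer depends on $e$, and derivatives fall on the smooth factor $\psi_1\tilde f/|\partial L/\partial\varphi|$.

For $q_2$, fix $\varphi$, so that $|L|\ge\mu/2-1$. The endpoints $r_1,r_2,r_3$, where present, then exceed $c/2$ and have bounded first and second derivatives in $L$. The second derivatives of the inner integral are therefore at most
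\[
C\int_{c/2}^\infty\left(|\partial_r(\psi_2\tilde f)|+|\partial_r^2(\psi_2\tilde f)|\right)dr .
\]

In both cases the relevant first and second derivatives of $\log\tilde f$ are $O(\mu(1+r))$, and the integrands vanish on $|\zeta|<\mu/10$. The second derivatives of $q_j$ are thus bounded by
\[
C\mu^2E\left[(1+r)^21\{|\zeta|\ge\mu/10\}\right]\le Ce^{-\mu^2/C}.
\]
Expand $q_j$ to second order on $|e|\le1$, where the linear term has mean zero by symmetry, and use the bound on $q_j$ itself elsewhere. This gives
\[
E[\psi_j\mathcal D]\le Ce^{-\mu^2/C}E\min(1,|e|^2)\le2Cv\,e^{-\mu^2/C}.
\]
Together with \eqref{eq:gain}, it follows that $E[\mathcal D]\le0$ for all $\mu\ge\mu_0$, whatever the value of $V$. With part (a), this proves (c). \qed

\emph{Proof of Corollary \ref{cor}.} The function $R$ is continuous, and tends to $1$ as $\mu\to0$ and to $\alpha$ as $\mu\to\infty$. So $R(\mu_\gamma^{SY})=\gamma$. If $H\ne0$, Theorem \ref{th:size}(a) gives a pair $(\beta,\eta)$ whose rejection probability exceeds $\gamma$ at $\mu_\gamma^{SY}$. By continuity it does so at slightly larger $\mu$ too, and $\mu_\gamma>\mu_\gamma^{SY}$.

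Now let $\bar A=0$. By Theorem \ref{th:size}(a) and (c), $\mu_\gamma=\mu_\gamma^{SY}$ whenever $\mu_\gamma^{SY}\ge\max(\mu_0,k/M)$. Fix $\gamma_1\in(\alpha,1)$ and $M>\Psi^{-1}(\gamma_1)$. By Theorem \ref{th:gen}(c), the inequality holds at $\gamma_1$ for all $k\ge k_0$. It then holds for all $\gamma\le\gamma_1$, since $\mu_\gamma^{SY}$ is nonincreasing in $\gamma$. For each of the finitely many $k<k_0$ it holds when $\gamma$ is close to $\alpha$, by Theorem \ref{th:gen}(b). \qed

\end{document}
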